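\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Robust Interface Preconditioning of Stokes-Darcy Problems\\ on Arbitrary Non-Matching Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary Stokes-Darcy problem can be reduced to an equation for the normal flux on the interface, and iterations on this equation conserve mass locally. We construct a preconditioner for it that acts on the interface only. The condition number is bounded for all viscosities, permeabilities and slip coefficients, on polyhedral interfaces with any arrangement of the boundary conditions at the rim. The two subdomain meshes may be locally refined and entirely unrelated, and no mortar condition is imposed. For $N$ interface cells, the cost is $O(N)$ in two dimensions. In three dimensions it is $O(N)$ under a mortar condition, and in general $O(N^{3/2})$ for the set-up and $O(N\log N)$ per application. Finally, we show that a robust preconditioner of cost $O(N^\gamma)$ for all pairs of meshes would solve dense linear systems of order $m$ in $O(m^{2\gamma})$ operations, up to a logarithmic factor.
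\end{abstract}

\section{Introduction}

Filters, fuel cells and river beds all involve a viscous fluid that flows over and into a porous medium. The basic model couples the Stokes equations to Darcy's law across an interface $\Gamma$ \cite{LSY}. Good solvers exist for each half, so it is natural to iterate on an interface unknown. The difficulty is to do so at a rate that does not depend on the meshes, the viscosity $\mu$, the conductivity $K$ or the slip coefficient $\beta$.

Boon \cite{Boon} takes the normal flux $\phi$ as this unknown, so that every iterate yields a conservative flow field. The main result there, \cite[Theorem 4.1]{Boon}, states that the Steklov-Poincar\'e operator is continuous and coercive in the norm given by
\begin{equation}\label{eq:old}
 \mu\|\phi\|_{H^{1/2}_{00}(\Gamma)}^2+K^{-1}\|\phi\|_{H^{1/2}_{00}(\Gamma)^*}^2 .
\end{equation}
A preconditioner is then formed from the eigenvectors of the interface Laplacian. The analysis assumes that $\Gamma$ ends on a no-slip wall, that $\mu K\lesssim1$, and that $\beta\lesssim\mu$. The last assumption excludes the usual law $\beta=\alpha\sqrt{\mu/K}$ when $\alpha$ is of order one and the permeability $\mu K$ is small. Non-matching grids and the cost of the eigenvalue problem are named there as topics for future work. Moreover, we show in Section~\ref{sub:old} that \eqref{eq:old} is not uniform if $\Gamma$ ends on an impermeable wall of the porous medium, or if some discrete fluxes are invisible to the Darcy mesh.

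Related work addresses several of these points separately. For monolithic formulations with a Lagrange multiplier, the dependence of the fractional norms on the boundary conditions is studied in \cite{HKM,HKMW}. Monolithic preconditioners without fractional operators, which act on the volume unknowns, are given in \cite{BHW,HKLR}. Rational approximation removes the eigenvalue problem when both fractional terms are powers of a single discrete operator \cite{RA,Kuchta}. Flux-mortar discretizations on non-matching grids are analyzed in \cite{BGHY}. The substructuring methods of \cite{GS} allow such grids, with bounds that depend on the permeability. We know of no interface preconditioner that has been proved robust for unrelated meshes.

We keep the conservative iteration of \cite{Boon} and give it a preconditioner with the following three properties.
\begin{enumerate}
\item It is \textbf{robust for all parameters and boundary conditions} (Theorem~\ref{thm:main}). We allow all $\mu,K>0$ and $\beta\ge0$. The interface may have corners, may be closed, and may meet different types of boundary along its rim.
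\item It allows \textbf{arbitrary pairs of shape-regular meshes}. They need not be quasi-uniform, nested, or of comparable size. In particular, we do not assume the mortar condition that the Darcy trace space controls the Stokes flux.
\item It is \textbf{local to the interface and of linear cost} in two dimensions. In three dimensions the cost is linear apart from one sparse factorization on the interface, which is not needed under a mortar condition (Theorem~\ref{thm:cost} and Corollary~\ref{cor:linear}).
\end{enumerate}
One would like linear cost in three dimensions without any condition. Theorem~\ref{thm:hard} shows that this would solve dense linear systems in time nearly proportional to the number of matrix entries. The reason is that the overlay of two meshes can encode an arbitrary matrix.

The preconditioner splits the flux at a length scale $\ell$, which is proportional to the largest of $\sqrt{\mu K}$ and the two local mesh sizes. Above this scale the Darcy energy dominates and the mismatch of the meshes plays no role. Below it, the Darcy energy is a local penalty of low rank on the Stokes energy. We use classical tools: the fictitious space lemma \cite{Nep}, multilevel splittings \cite{BPX,Oswald}, atomic decompositions \cite{FJ} and nested dissection \cite{LRT}. The treatment of the large scales by differences of local averages is close to that of Stevenson and van Veneti\"e \cite{SvV}. The reduction from dense systems follows the viewpoint of Kyng and Zhang \cite{KZ} and uses a linear version of the crossover in planar circuits \cite{McColl}.

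Section~\ref{sec:model} fixes the model and its discretization, and Section~\ref{sec:SP} identifies the norm of the Steklov-Poincar\'e operator. The multilevel estimates are collected in Section~\ref{sec:ml}. We construct the preconditioner in Section~\ref{sec:iter} and study its cost in Section~\ref{sec:cost}. Section~\ref{sec:concl} discusses what remains open.

\section{The Coupled Stokes-Darcy Model}\label{sec:model}

Let $n\in\{2,3\}$ and $d:=n-1$. Let $\Omega_S,\Omega_D\subset\mathbb R^n$ be disjoint, bounded, connected Lipschitz polyhedra. The interface $\Gamma\neq\emptyset$ is the closed union of the $d$-dimensional pieces of their common boundary, and the unit normal $\bn$ points out of $\Omega_S$. For a field on $\Gamma$ we write $v_n:=\bn\cdot\bv$ and $\bv_\parallel:=\bv-v_n\bn$. We call $\bv$ \emph{normal} if $\bv_\parallel=0$ and \emph{tangential} if $v_n=0$. With $\varepsilon$ the symmetric gradient and $\sigma:=\mu\varepsilon(\bu_S)-p_SI$, the equations are
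\begin{align*}
 -\nabla\cdot\sigma&=\bm f_S, & \nabla\cdot\bu_S&=0 &&\text{in }\Omega_S,\\
 \bu_D+K\nabla p_D&=0, & \nabla\cdot\bu_D&=f_D &&\text{in }\Omega_D,\\
 \bn\cdot\bu_S&=\bn\cdot\bu_D, & \sigma\bn&=-p_D\bn-\beta(\bu_S)_\parallel &&\text{on }\Gamma.
\end{align*}
The coefficients $\mu,K>0$ and $\beta\ge0$ are arbitrary constants. The rest of the boundary consists of polyhedral parts $\partial_u\Omega_S$, $\partial_\sigma\Omega_S$, $\partial_u\Omega_D$ and $\partial_p\Omega_D$. On these we prescribe the velocity, the traction, the normal flux and the pressure, respectively. We assume only that $|\partial_u\Omega_S|>0$.

\subsection{Functional Setting}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma)$, and indicate any other domain by a subscript. Let
\[
 \Gamma_S^0:=\overline{\partial_u\Omega_S},\qquad \Gamma_D^0:=\overline{\partial_p\Omega_D},\qquad E_i:=\Gamma\cap\Gamma_i^0,\qquad i\in\{S,D\}.
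\]
The trace norms and the dual norm are
\[
 \|u\|_i:=\inf\{\|U\|_{H^1(\Omega_i)}:\ U|_\Gamma=u,\ U|_{\Gamma_i^0}=0\},\qquad
 \|g\|_*:=\sup_u\frac{(g,u)}{\|u\|_D}.
\]
Vector fields are measured componentwise. If $E_S=E_D=\partial\Gamma$, these are the norms that appear in \eqref{eq:old}.

Constants hidden in $\lesssim$ and $\eqsim$ depend only on the domains with their boundary partitions, the polynomial degrees, the shape regularity, and the constants in the assumptions below. They never depend on $\mu$, $K$, $\beta$ or the mesh sizes.

\subsection{Discretization}

We make four assumptions, none of which relates one mesh to the other.
\begin{enumerate}
\item[(A1)] Each subdomain has its own conforming, shape-regular simplicial mesh that resolves the partition of its boundary. The faces on $\Gamma$ are called \emph{Stokes cells} and \emph{Darcy cells}. Their diameters define functions $h_S$ and $h_D$ on $\Gamma$, and $N$ is their total number.
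\item[(A2)] The Stokes pair $\bm V_{S,h}\times W_{S,h}$ is conforming, and $W_{S,h}$ contains the constants. The trace space $\bm Y_h$ of $\bm V_{S,h}$ consists of the continuous piecewise $P_k$ fields that vanish on $E_S$, possibly enriched by one normal bubble per cell. Each $\bv\in\bm Y_h$ has an extension in $\bm V_{S,h}$ with $H^1$ norm $\lesssim\|\bv\|_S$. The velocities vanishing on $\Gamma$ satisfy the inf-sup condition, modulo constants if $|\partial_\sigma\Omega_S|=0$.
\item[(A3)] For each Stokes cell $s$, of diameter $h_s$, there is a normal field $\bb_s\in\bm Y_h$ supported in the cells touching $s$, with $(\bn\cdot\bb_s,1)=1$ and $|\bb_s|\lesssim h_s^{-d}$.
\item[(A4)] The Darcy pair is a Raviart-Thomas or Brezzi-Douglas-Marini pair. Its space of normal traces is $M_h$, and $Q$ is the $L^2(\Gamma)$ projection onto $M_h$.
\end{enumerate}
Assumption (A2) is standard, see \cite{BBF,SZ}. Assumption (A3) is automatic if $k\ge n$ or if bubbles are present. Otherwise it suffices that each cell has a vertex ($k=1$) or an edge midpoint ($k=2$) in the interior of a flat part of $\Gamma$.

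As in the experiments of \cite{Boon}, the flux space is $\Lambda_h:=\{v_n:\bv\in\bm Y_h\}$. A flux $\phi\in\Lambda_h$ is imposed by $\bn\cdot\bu_S=\phi$ and $\bn\cdot\bu_D=Q\phi$.

A ball around $x$ of radius a small multiple of $h_i(x)$ meets only neighbors of the element containing $x$. Hence there is $C_1\ge1$ with
\begin{equation}\label{eq:slow}
 h_i(x)\le C_1\big(h_i(y)+|x-y|\big),\qquad x,y\in\Gamma .
\end{equation}
We also have the inverse inequalities
\begin{equation}\label{eq:inv}
 \|\bv\|_S\lesssim\|h_S^{-1/2}\bv\|\quad(\bv\in\bm Y_h),\qquad
 \|h_D^{1/2}g\|\lesssim\|g\|_*\quad(g\in M_h).
\end{equation}
The first follows by extending $\bv$ with zero nodal values. For the second, we test $g$ with $h_Dg$ times the cell bubbles and apply the first argument in $\Omega_D$.

\section{The Steklov-Poincar\'e System}\label{sec:SP}

Let $\Lambda_h^\circ:=\Lambda_h$ if both $\partial_\sigma\Omega_S$ and $\partial_p\Omega_D$ have positive measure. Otherwise, let $\Lambda_h^\circ$ be the subspace of fluxes with zero mean. Eliminating the subdomain unknowns gives an equation $\Sigma_h\phi=\chi_h$ on $\Lambda_h^\circ$, see \cite[Sections 4 and 6.1]{Boon}. The symmetric operator $\Sigma_h$ is characterized by
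\begin{equation}\label{eq:Sigma}
 \langle\Sigma_h\phi,\phi\rangle=\min\Big\{\mu\|\varepsilon(\bu_S)\|_{\Omega_S}^2+\beta\|(\bu_S)_\parallel\|^2+K^{-1}\|\bu_D\|_{\Omega_D}^2\Big\}.
\end{equation}
The minimum is over the discretely divergence-free velocities with flux $\phi$ and homogeneous essential boundary conditions. To describe it on the interface, we define on $\bm Y_h$ the form
\begin{equation}\label{eq:e}
 e(\bv):=\mu\|\bv\|_S^2+\beta\|\bv_\parallel\|^2+K^{-1}\|Qv_n\|_*^2 .
\end{equation}

\begin{theorem}\label{thm:norm}
For all $\phi\in\Lambda_h^\circ$,
\[
 \langle\Sigma_h\phi,\phi\rangle\eqsim\min\{e(\bv):\ \bv\in\bm Y_h,\ v_n=\phi\}.
\]
If $\Gamma$ is flat, the minimum equals $\mu\|\phi\|_S^2+K^{-1}\|Q\phi\|_*^2$ for every $\beta$. The same statements hold for the continuous operator $\Sigma$, with $Q=I$ and the full trace space in place of $\bm Y_h$.
\end{theorem}

\begin{proof}
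The minimization in \eqref{eq:Sigma} decouples. If $\bu_S$ has trace $\bv$, Korn's inequality gives $\|\bv\|_S\lesssim\|\varepsilon(\bu_S)\|_{\Omega_S}$. Conversely, let $\bv\in\bm Y_h$ satisfy $v_n=\phi$. By (A2) we can extend $\bv$ and remove the discrete divergence with a field that vanishes on $\Gamma$. The result has trace $\bv$ and $H^1$ norm $\lesssim\|\bv\|_S$.

Next, let $g:=Q\phi$ and let $\bu$ be the Darcy minimizer. We claim that $\|\bu\|_{\Omega_D}\eqsim\|g\|_*$. The lower bound follows from $(g,U)=-(\bu,\nabla U)_{\Omega_D}$, valid for $U$ vanishing on $\Gamma_D^0$.

The upper bound is a variant, for mixed boundary conditions, of the extension theorem in \cite{AGS}. Let $p$ be the discrete pressure, so that $(\bu,\bm w)_{\Omega_D}=(p,\nabla\cdot\bm w)_{\Omega_D}$ for all discrete velocities $\bm w$ with zero flux on $\Gamma\cup\partial_u\Omega_D$. The inf-sup condition in mesh-dependent norms \cite{LS} gives
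\[
 \sum_T\|\nabla p\|_T^2+\sum_Fh_F^{-1}\|[p]\|_F^2\lesssim\|\bu\|_{\Omega_D}^2 ,
\]
where $T$ runs over the elements and $F$ over the interior faces and those in $\Gamma_D^0$. With $h$ the element diameter, nodal averaging \cite{KP} then yields $p^c\in H^1(\Omega_D)$ that vanishes on $\Gamma_D^0$ and satisfies
\[
 \|\nabla p^c\|_{\Omega_D}+\|h^{-1}(p-p^c)\|_{\Omega_D}\lesssim\|\bu\|_{\Omega_D}.
\]
Let $\tilde\bu$ be the discrete field with flux $g$ on $\Gamma$ and all other degrees of freedom zero. Scaling and \eqref{eq:inv} give
\[
 \|\tilde\bu\|_{\Omega_D}+\|h\nabla\cdot\tilde\bu\|_{\Omega_D}\lesssim\|h_D^{1/2}g\|\lesssim\|g\|_*.
\]
Choosing $\bm w=\bu-\tilde\bu$ and integrating by parts, we obtain
\[
 \|\bu\|_{\Omega_D}^2=(\bu+\nabla p^c,\tilde\bu)_{\Omega_D}-(p-p^c,\nabla\cdot\tilde\bu)_{\Omega_D}+(g,p^c)\lesssim\|\bu\|_{\Omega_D}\|g\|_* .
\]
The last term is bounded with Poincar\'e's inequality. If $\Gamma_D^0$ is empty, then $g$ has zero mean and we first subtract the mean of $p^c$.

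For flat $\Gamma$, the minimizer of $e$ is $\bv=\phi\bn$. In the continuous case the Stokes argument is unchanged, and $\bu$ is the gradient of the solution to the Laplace problem with Neumann data $g$ on $\Gamma$.
\end{proof}

\subsection{Comparison with the Earlier Norm}\label{sub:old}

For flat $\Gamma$ with $E_S=E_D=\partial\Gamma$, the continuous statement gives the norm \eqref{eq:old} with no restriction on the parameters. Two examples show that the other changes to the norm are necessary. In both, $n=2$, $\Gamma=[0,1]$, $E_S=\{0,1\}$, and $\delta:=\sqrt{\mu K}$ is small.

First, let $E_D=\emptyset$. Take $\rho\in C_c^\infty(0,1)$ with integral one, and set $\phi:=\delta^{-1}\rho(\cdot/\delta)-\rho$. By scaling and Hardy's inequality, \eqref{eq:old} is $\lesssim K^{-1}$. The function $u:=\log(1/\max(x,\delta))$ satisfies $\|u\|_D^2\lesssim\log(1/\delta)$ and $(\phi,u)\gtrsim\log(1/\delta)$. Hence $\langle\Sigma\phi,\phi\rangle\gtrsim K^{-1}\log(1/\delta)$. The Darcy extension bound assumed in \cite{Boon} is therefore not available in this configuration.

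Second, take quadratic Stokes traces and $M_h=P_0$ on a common uniform mesh of size $h$. Counting dimensions gives $\phi\ne0$ with $Q\phi=0$. Then $\langle\Sigma_h\phi,\phi\rangle\lesssim\mu h^{-1}\|\phi\|^2$, while \eqref{eq:old} is $\gtrsim K^{-1}h\|\phi\|^2$. The coercivity constant with respect to \eqref{eq:old} is thus $\lesssim\mu K/h^2$, even on matching meshes.

\section{Multilevel Decompositions}\label{sec:ml}

Fix a triangulation $\cT_0$ of $\Gamma$, with simplices of diameter at most one, in which $E_S$ and $E_D$ are subcomplexes. Let $\cT_j$ be its $j$-th uniform refinement. These triangulations are unrelated to the computational meshes.

An \emph{index} $\nu$ consists of a level $j\ge0$ and a vertex $z_\nu$ of $\cT_j$. We write $h_\nu:=2^{-j}$, $\theta_\nu$ for the hat function, $\omega_\nu$ for its support, and $\psi_\nu:=\theta_\nu/(\theta_\nu,1)$. An index $\nu'$ of level $j-1$ is a \emph{parent} of $\nu$ if $\rho_{\nu'\nu}:=\theta_{\nu'}(z_\nu)>0$. We set $\rho_{\nu'\nu}:=0$ for all other pairs. Then
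\begin{equation}\label{eq:refine}
 \theta_{\nu'}=\sum_\nu\rho_{\nu'\nu}\theta_\nu,\qquad \sum_{\nu'}\rho_{\nu'\nu}=1\quad(j\ge1).
\end{equation}
For a parent $\nu'$ we have $\omega_\nu\subset\omega_{\nu'}$, and $z_{\nu'}\notin E_i$ implies $z_\nu\notin E_i$. Sequences are measured by
\[
 |c|_+^2:=\sum_\nu h_\nu^{d-1}|c_\nu|^2,\qquad |c|_-^2:=\sum_\nu h_\nu^{1-d}|c_\nu|^2 .
\]

\subsection{Trace Norms}

Let $C$ be any sufficiently large fixed constant, and let $B_\nu:=\Gamma\cap B(z_\nu,Ch_\nu)$. For given $i$, define $\osc_\nu(u):=\|u\|_{B_\nu}$ if $z_\nu\in E_i$, and $\osc_\nu(u):=\min_{c}\|u-c\|_{B_\nu}$, over constants $c$, otherwise. An \emph{atom} of index $\nu$ is a Lipschitz function $a_\nu$ supported in $B_\nu$ that vanishes on $E_i$ and satisfies $|a_\nu|+h_\nu|\nabla_\Gamma a_\nu|\le C$.

Let $\cI:=\{\nu:z_\nu\notin E_D\}$, and define
\[
 \eta_\nu:=\psi_\nu-\sum_{\nu'\in\cI}\rho_{\nu'\nu}\psi_{\nu'},\qquad\nu\in\cI .
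\]
Estimates of the following type are classical \cite{FJ,Oswald}. We include a proof that covers our boundary conditions.

\begin{lemma}\label{lem:trace}
For $i\in\{S,D\}$ and any atoms $a_\nu$,
\begin{equation}\label{eq:osc}
 \sum_\nu h_\nu^{-1}\osc_\nu(u)^2\lesssim\|u\|_i^2,\qquad
 \Big\|\sum_\nu c_\nu a_\nu\Big\|_i\lesssim|c|_+ .
\end{equation}
Moreover, $u=\sum_{\nu\in\cI}(u,\eta_\nu)\theta_\nu$ in $L^2(\Gamma)$, summed level by level. For $g\in L^2(\Gamma)$,
\begin{equation}\label{eq:dual}
 \sum_{\nu\in\cI}h_\nu^{d-1}(u,\eta_\nu)^2\lesssim\|u\|_D^2,\qquad
 \|g\|_*^2\eqsim\sum_{\nu\in\cI}h_\nu^{1-d}(g,\theta_\nu)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be an admissible extension of $u$, and let $\tilde B_\nu:=\partial\Omega_i\cap B(z_\nu,Ch_\nu)$. Then
\[
 \osc_\nu(u)^2\lesssim h_\nu^{-d}\iint_{\tilde B_\nu\times\tilde B_\nu}|U(x)-U(y)|^2 .
\]
If $z_\nu\in E_i$, we use here that $U=0$ on a part of $\tilde B_\nu$ of measure $\gtrsim h_\nu^d$. A pair $(x,y)$ occurs for boundedly many indices per level, and only if $h_\nu\gtrsim|x-y|$. The first sum in \eqref{eq:osc} is therefore bounded by the squared Slobodeckij $H^{1/2}(\partial\Omega_i)$ seminorm of $U$, and the trace theorem applies.

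Since all sets are polyhedral, extending $a_\nu$ by zero to $\Gamma_i^0$ gives a function with Lipschitz constant $\lesssim h_\nu^{-1}$. We extend it to $\mathbb R^n$ and cut it off outside a ball $D_\nu$ around $z_\nu$ of radius $\eqsim h_\nu$. Let $U$ be the combination of these extensions with coefficients $c_\nu$, and let $\varrho:=\dist(\cdot,\Gamma)$. Only indices with $h_\nu\gtrsim\varrho$ contribute at a given point, so
\[
 |U|^2+|\nabla U|^2\lesssim\Big(\sum_\nu h_\nu^{-1}|c_\nu|1_{D_\nu}\Big)^2\lesssim\varrho^{-1/2}\sum_\nu h_\nu^{-3/2}|c_\nu|^21_{D_\nu}.
\]
The second bound in \eqref{eq:osc} follows from $\int_{D_\nu}\varrho^{-1/2}\lesssim h_\nu^{d+1/2}$.

By \eqref{eq:refine}, the expansion of $u$ up to level $j$ equals $\sum(u,\psi_\nu)\theta_\nu$ over the $\nu\in\cI$ of level $j$, which converges to $u$. For $j\ge1$, either $\eta_\nu$ has zero mean or a parent of $\nu$ has its vertex in $E_D$. In both cases $h_\nu^{d}(u,\eta_\nu)^2\lesssim\sum_{\nu'}\osc_{\nu'}(u)^2$, summed over the parents. Level zero is bounded by $\|u\|^2$. This proves the first part of \eqref{eq:dual}.

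The upper bound on $\|g\|_*$ now follows from $(g,u)=\sum(g,\theta_\nu)(u,\eta_\nu)$. For the lower bound, we test with finite sums of the functions $h_\nu^{1-d}(g,\theta_\nu)\theta_\nu$ and use \eqref{eq:osc}.
\end{proof}

We call $r:\Gamma\to(0,\infty]$ \emph{slowly varying} if $r(x)\lesssim r(y)+|x-y|$. An index is \emph{$r$-fine} if $h_\nu\le r$ on $\omega_\nu$, and \emph{$r$-coarse} otherwise. If $\nu$ is $r$-coarse, then so are its parents, and $r\lesssim h_\nu$ on $B_\nu$. Summing geometric series gives
\begin{equation}\label{eq:count}
 \sum_{\nu\ r\text{-coarse}}h_\nu^{-1}\|f\|_{\omega_\nu}^2\lesssim\|r^{-1/2}f\|^2,\qquad
 \#\{\nu\ r\text{-coarse}\}\lesssim\int_\Gamma r^{-d}.
\end{equation}
If each $f_\nu$ is supported in $B_\nu$ and satisfies $|f_\nu|\lesssim\min(1,r/h_\nu)$, then $\sum_\nu h_\nu f_\nu^2\lesssim r$ pointwise. The Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:geom}
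 \Big\|r^{-1/2}\sum_\nu c_\nu f_\nu\Big\|\lesssim|c|_+ .
\end{equation}
By duality, it follows that
\begin{equation}\label{eq:geomdual}
 \sum_{\nu\ r\text{-fine}}h_\nu^{1-d}(g,\theta_\nu)^2\lesssim\|r^{1/2}g\|^2 .
\end{equation}

\subsection{The Stokes Energy with Friction}

For a positive definite form $q$, we write $\cB\eqsim q^{-1}$ if $\langle\cB^{-1}\bv,\bv\rangle\eqsim q(\bv)$. The operator $F\mapsto\langle F,\bm w\rangle\bm w$ is denoted by $\bm w\otimes\bm w$.

We use the fictitious space lemma \cite{Nep} in the following form. Let $\cB=\sum_lR_l\cB_lR_l^*$, where the $\cB_l$ are symmetric positive definite and the ranges of the $R_l$ together span the space. Then
\begin{equation}\label{eq:fict}
 \langle\cB^{-1}\bv,\bv\rangle=\min\Big\{\sum_l\langle\cB_l^{-1}x_l,x_l\rangle:\ \bv=\sum_lR_lx_l\Big\}.
\end{equation}

Let $r$ be slowly varying, and assume that its values on each Stokes cell are comparable. We now precondition the form
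\[
 e_r(\bv):=\mu\|\bv\|_S^2+\beta\|\bv_\parallel\|^2+\mu\|r^{-1/2}v_n\|^2 .
\]
Let $X_\nu$ be the space of vectors $\bc\in\mathbb R^n$ such that $\bc\theta_\nu$ vanishes on $E_S$, is tangential if $\nu$ is $r$-coarse, and is normal if $\nu$ is $(\mu/\beta)$-coarse. For $\beta=0$ the last condition is void. These conditions imply $X_{\nu'}\subset X_\nu$ for each parent $\nu'$.

Let $J_r$ be the form $e_r$ with $\|\bv\|_S$ replaced by $\|h_S^{-1/2}\bv\|$. Let $\mathsf J_r$ be its block diagonal part, with one block per Lagrange node or bubble. Since $\bn$ is constant on each cell, the two are spectrally equivalent. With $I_h$ the piecewise linear interpolation on the Stokes cells, we define
\begin{equation}\label{eq:Br}
 \cB_r:=\mathsf J_r^{-1}+\mu^{-1}\sum_{\nu\ h_S\text{-coarse}}h_\nu^{1-d}\sum_{\bm\xi}(\bm\xi I_h\theta_\nu)\otimes(\bm\xi I_h\theta_\nu),
\end{equation}
where $\bm\xi$ runs over an orthonormal basis of $X_\nu$.

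\begin{lemma}\label{lem:bpx}
We have $\cB_r\eqsim e_r^{-1}$.
\end{lemma}

\begin{proof}
Let $\bm w=\sum\bc_\nu I_h\theta_\nu$, summed over $h_S$-coarse indices, with $\bc_\nu\in X_\nu$. For $X_\nu\neq\{0\}$, the function $I_h\theta_\nu$ is an atom. Interpolation preserves normal and tangential fields. Thus only $r$-fine indices contribute to $w_n$, and only $(\mu/\beta)$-fine indices contribute to $\bm w_\parallel$. Hence \eqref{eq:osc} and \eqref{eq:geom} give
\begin{equation}\label{eq:synth}
 e_r(\bm w)\lesssim\mu|\bc|_+^2 .
\end{equation}
Moreover, $e_r\lesssim J_r$ by \eqref{eq:inv}. In view of \eqref{eq:fict}, it remains to construct a stable decomposition.

Given $\bv\in\bm Y_h$, let $\bv_\nu$ be the orthogonal projection of the average $(\bv,\psi_\nu)$ onto $X_\nu$. We claim that
\[
 \|\bv-\bv_\nu\|_{\omega_\nu}^2\lesssim\zeta_\nu^2:=\osc_\nu(\bv)^2+1_{\{\nu\ r\text{-coarse}\}}\|v_n\|_{\omega_\nu}^2+1_{\{\nu\ (\mu/\beta)\text{-coarse}\}}\|\bv_\parallel\|_{\omega_\nu}^2 .
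\]
This is clear if $z_\nu\in E_S$. Otherwise, consider the last two terms as a quadratic form on constant vectors. Its kernel is $X_\nu$, so it controls $h_\nu^d$ times the squared distance to $X_\nu$. The constant is uniform because $\Gamma$ has finitely many normals. Applying this to $(\bv,\psi_\nu)$, which differs from $\bv$ by $\lesssim\osc_\nu(\bv)$ in $L^2(\omega_\nu)$, proves the claim. By \eqref{eq:osc} and \eqref{eq:count}, we have $\mu\sum h_\nu^{-1}\zeta_\nu^2\lesssim e_r(\bv)$.

Set $\bc_\nu:=\bv_\nu-\sum_{\nu'}\rho_{\nu'\nu}\bv_{\nu'}\in X_\nu$. The sum $\sum\bc_\nu\theta_\nu$ telescopes to $\bv$ in $L^2(\Gamma)$. Above level zero, \eqref{eq:refine} gives $h_\nu^{d}|\bc_\nu|^2\lesssim\zeta_\nu^2+\sum_{\nu'}\zeta_{\nu'}^2$, summed over the parents. On level zero, $|\bc_\nu|\lesssim\|\bv\|$. Therefore $\mu|\bc|_+^2\lesssim e_r(\bv)$. With $\bm w$ as above,
\[
 \bv-\bm w=\sum_{\nu\ h_S\text{-fine}}\bc_\nu\theta_\nu+\sum_{\nu\ h_S\text{-coarse}}\bc_\nu(\theta_\nu-I_h\theta_\nu),
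\]
and \eqref{eq:geom} gives $\|h_S^{-1/2}(\bv-\bm w)\|\lesssim|\bc|_+$. The other two terms of $J_r(\bv-\bm w)$ are at most $2e_r(\bv)+2e_r(\bm w)$. By \eqref{eq:synth}, we conclude that $J_r(\bv-\bm w)+\mu|\bc|_+^2\lesssim e_r(\bv)$.
\end{proof}

\section{Iterative Solution Method}\label{sec:iter}

Since $\|Qv_n\|_*\lesssim\|\bv\|_S$, replacing $K$ by $\min(K,1/\mu)$ changes $e$ by a bounded factor. We make this replacement in the preconditioner, so that $\delta:=\sqrt{\mu K}\le1$. With $C_1$ from \eqref{eq:slow}, we define
\[
 \lambda:=\max(\delta,h_S,h_D),\qquad \ell:=\lambda/(12C_1^2).
\]
The function $\lambda$ also satisfies \eqref{eq:slow}. Consequently,
\begin{equation}\label{eq:ball}
 f(y)\eqsim f(x)\quad\text{if }|x-y|\le f(x)/(2C_1),\qquad f\in\{h_S,h_D,\lambda\}.
\end{equation}
In particular, $\ell(y)\eqsim\ell(x)$ if $|x-y|\le4\ell(x)$. By slow variation, the values of $\ell$ on any cell of either mesh are comparable. We will often use that
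\begin{equation}\label{eq:scale}
 \mu/\ell\lesssim\ell/K,\qquad \|\ell^{\pm1/2}Qf\|\lesssim\|\ell^{\pm1/2}f\| .
\end{equation}

A \emph{tile} is a maximal simplex $\tau\in\bigcup_j\cT_j$ such that $h_\tau:=2^{-j}\le\ell$ on $\tau$. The tiles partition $\Gamma$, and $\ell\eqsim h_\tau$ on $\tau$. For each tile we fix an index $\nu(\tau)$, three levels finer, whose hat is supported in the interior of $\tau$.

\subsection{Splitting Off the Large Scales}

The part of the Darcy norm below the scale $\ell$ is measured by
\begin{equation}\label{eq:p}
 p(g):=\|h_D^{1/2}g\|^2+\sum_{\substack{\nu\in\cI\ \ell\text{-fine}\\ \text{and }h_D\text{-coarse}}}h_\nu^{1-d}(g,\theta_\nu)^2 .
\end{equation}
From \eqref{eq:geomdual}, applied with $r=h_D$ and $r=\ell$, we obtain
\begin{equation}\label{eq:pbounds}
 \sum_{\nu\in\cI\ \ell\text{-fine}}h_\nu^{1-d}(g,\theta_\nu)^2\lesssim p(g)\lesssim\|\ell^{1/2}g\|^2 .
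\end{equation}

\begin{lemma}\label{lem:control}
For $\bv\in\bm Y_h$, we have $e_\ell(\bv)+K^{-1}p(Qv_n)\lesssim e(\bv)$.
\end{lemma}

\begin{proof}
Let $g:=Qv_n$. The bound $p(g)\lesssim\|g\|_*^2$ follows from \eqref{eq:inv} and \eqref{eq:dual}. It remains to bound $\mu\|\ell^{-1/2}v_n\|^2$.

For a tile $\tau$, let $\nu=\nu(\tau)$. The function $Q\psi_\nu$ has integral one and norm $\lesssim h_\tau^{-d/2}$. It is supported in Darcy cells that overlap $\tau$. These lie in $B_\nu$ and have the same normal as $\tau$. Comparing $\bv$ with the constant $(\bv,Q\psi_\nu)$, whose normal component is $(g,\psi_\nu)$, gives
\[
 h_\tau^{-1}\|v_n\|_\tau^2\lesssim h_\nu^{-1}\osc_\nu(\bv)^2+h_\nu^{-1-d}(g,\theta_\nu)^2 .
\]
We multiply by $\mu$, use $\mu h_\nu^{-2}\lesssim K^{-1}$, and sum over the tiles with Lemma~\ref{lem:trace}.
\end{proof}

Next, we give each tile a normal field $\bb_\tau\in\bm Y_h$ of unit flux. Fix a small constant $c>0$. If all Stokes cells meeting $\tau$ have diameter at most $ch_\tau$, let
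\[
 \bb_\tau:=\bn\, I_h\theta_{\nu(\tau)}\big/(I_h\theta_{\nu(\tau)},1).
\]
For $c$ small enough, this field is supported in $\tau$ and the denominator is $\eqsim h_\tau^d$. Otherwise, $\tau$ meets a Stokes cell $s$ with $h_s\eqsim h_\tau$, and we take $\bb_\tau:=\bb_s$ from (A3). In both cases, $h_\tau^d\bb_\tau$ is an atom of index $\nu(\tau)$. We define
\[
 \cR f:=\sum_\tau(f,1)_\tau\,\bb_\tau .
\]

\begin{lemma}\label{lem:R}
The field $\cR f$ is normal, and
\[
 \|\cR f\|_S\lesssim\|\ell^{-1/2}f\|,\qquad \|f-Q(\cR f)_n\|_*\lesssim\|\ell^{1/2}f\| .
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:osc} with coefficients $h_\tau^{-d}(f,1)_\tau$. For the second, note that $q_\tau:=Q(\bn\cdot\bb_\tau)$ has integral one, norm $\lesssim h_\tau^{-d/2}$ and support in $B_{\nu(\tau)}$. Hence
\[
 (f-Q(\cR f)_n,u)=\sum_\tau\big(f,u-(u,q_\tau)\big)_\tau\lesssim\sum_\tau\|f\|_\tau\osc_{\nu(\tau)}(u)\lesssim\|\ell^{1/2}f\|\,\|u\|_D. \qedhere
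\]
\end{proof}

Let $\cC$ be the finite set of $\ell$-coarse indices in $\cI$, and set
\[
 \Theta g:=\sum_{\nu\in\cC}(g,\theta_\nu)\eta_\nu,\qquad T\bv:=\cR\Theta Qv_n .
\]
The field $T\bv$ carries the large scales of the flux seen by the Darcy side. The following lemma reduces our task to a form in which the Darcy term is local.

\begin{lemma}\label{lem:split}
Let $\hat e$ be a quadratic form on $\bm Y_h$ with
\begin{equation}\label{eq:ehat}
 e_\ell(\bv)+K^{-1}p(Qv_n)\lesssim\hat e(\bv)\lesssim e(\bv),
\end{equation}
and let $\hat\cB\eqsim\hat e^{-1}$. Then
\begin{equation}\label{eq:B}
 \cB:=(I-T)\hat\cB(I-T)^*+K\sum_{\nu\in\cC}h_\nu^{d-1}\,\cR\eta_\nu\otimes\cR\eta_\nu
\end{equation}
satisfies $\cB\eqsim e^{-1}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:fict} and write $g:=Qv_n$. With $c_\nu:=(g,\theta_\nu)$ for $\nu\in\cC$, we have
\[
 \bv=(I-T)\bv+\cR\sum_{\nu\in\cC}c_\nu\eta_\nu,\qquad \hat e(\bv)+K^{-1}|c|_-^2\lesssim e(\bv),
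\]
by \eqref{eq:ehat} and \eqref{eq:dual}. This is a stable decomposition. It remains to bound the two components in $e$.

First, let $f=\sum_{\nu\in\cC}c_\nu\eta_\nu$ with arbitrary coefficients. The first part of \eqref{eq:dual} gives $\|f\|_*\lesssim|c|_-$. Applying \eqref{eq:geom} with $f_\nu=\ell h_\nu^{d-1}\eta_\nu$ and coefficients $h_\nu^{1-d}c_\nu$ gives $\|\ell^{1/2}f\|\lesssim|c|_-$. Lemma~\ref{lem:R} and \eqref{eq:scale} now yield
\[
 e(\cR f)\lesssim\mu\|\ell^{-1/2}f\|^2+K^{-1}\big(\|f\|_*^2+\|\ell^{1/2}f\|^2\big)\lesssim K^{-1}|c|_-^2 .
\]

Second, we show that $e((I-T)\bv)\lesssim\hat e(\bv)$. By \eqref{eq:refine}, the sum defining $\Theta g$ telescopes to
\[
 \Theta g=\sum_{\nu'\in\cC}\ \sum_{\nu\in\cI\setminus\cC}\rho_{\nu'\nu}(g,\theta_\nu)\psi_{\nu'} .
\]
Each term involves a coarse index $\nu'$ with a fine child $\nu$. For such a pair, $\ell\eqsim h_{\nu'}$ on $\omega_\nu$, and hence on $\omega_{\nu'}$ by \eqref{eq:ball}. These supports therefore have bounded overlap. Using \eqref{eq:pbounds}, we get
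\[
 \|\ell^{-1/2}\Theta g\|\lesssim\|\ell^{-1/2}g\|,\qquad \|\ell^{1/2}\Theta g\|^2\lesssim p(g).
\]
The first bound, Lemma~\ref{lem:R} and \eqref{eq:scale} give $\mu\|T\bv\|_S^2\lesssim e_\ell(\bv)$. Since $T\bv$ is normal, the slip term is unchanged.

For the Darcy term, Lemma~\ref{lem:trace} gives
\[
 (g-\Theta g,u)=\sum_{\nu\in\cI\setminus\cC}(g,\theta_\nu)(u,\eta_\nu)\lesssim p(g)^{1/2}\|u\|_D .
\]
Together with Lemma~\ref{lem:R}, this shows that
\[
 \|g-Q(T\bv)_n\|_*\le\|g-\Theta g\|_*+\|\Theta g-Q(\cR\Theta g)_n\|_*\lesssim p(g)^{1/2}.
\]
The lower bound in \eqref{eq:ehat} concludes the proof.
\end{proof}

\subsection{The Mismatch of the Meshes}

We now construct $\hat e$ and $\hat\cB$. Split $p=\sum_\tau p_\tau$ by restricting the integral in \eqref{eq:p} to the tiles, and by assigning each index $\nu$ to one tile that contains $z_\nu$. Choose a point $x_\tau$ in each tile, and call $\tau$ \emph{critical} if $\lambda(x_\tau)>\delta$.

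The form $p_\tau(Qv_n)$ depends only on the values of $v_n$ on the Darcy cells that overlap $\tau$ or the supports of its assigned hats. Let $U_\tau$ be the union of these cells. It is connected, has diameter $\lesssim h_\tau$, and $\ell\eqsim h_\tau$ on it. It may contain arbitrarily many cells of either mesh. Nevertheless, we have the following.

\begin{lemma}\label{lem:rank}
If $\tau$ is critical, the form $\bv\mapsto p_\tau(Qv_n)$ has uniformly bounded rank.
\end{lemma}

\begin{proof}
An index assigned to $\tau$ satisfies $h_\nu\le\ell(z_\nu)\le2C_1\ell(x_\tau)$. Thus $p_\tau(g)$ depends only on the values of $g$ in the ball $B(x_\tau,R)$, where
\[
 R:=3C_1\ell(x_\tau)=\lambda(x_\tau)/(4C_1).
\]
If $\lambda(x_\tau)=h_D(x_\tau)$, then \eqref{eq:ball} shows that this ball meets boundedly many Darcy cells, and we are done.

Otherwise $\lambda(x_\tau)=h_S(x_\tau)$. By shape regularity, boundedly many Darcy cells of diameter at least $R$ meet the ball. The other Darcy cells that meet it lie in $B(x_\tau,2R)$, which meets boundedly many Stokes cells by \eqref{eq:ball}. So $Qv_n$ is determined in $B(x_\tau,R)$ by its coefficients on the large Darcy cells and the coefficients of $v_n$ on these Stokes cells.
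\end{proof}

Factoring these local forms gives a matrix $L$, with boundedly many rows per critical tile, such that
\[
 |L\bv|^2=K^{-1}\sum_{\tau\text{ critical}}p_\tau(Qv_n).
\]
Let $\hat e(\bv):=e_\ell(\bv)+|L\bv|^2$. The upper bound in \eqref{eq:ehat} is Lemma~\ref{lem:control}.

For the lower bound, let $U$ be the union of the sets $U_\tau$ over the non-critical tiles. On $U$ we have $\ell\eqsim\delta$, and so $\ell/K\eqsim\mu/\ell$. Applying \eqref{eq:pbounds} to $1_UQv_n$ gives
\[
 K^{-1}\sum_{\tau\text{ not critical}}p_\tau(Qv_n)\lesssim K^{-1}\|\ell^{1/2}Qv_n\|_U^2\lesssim e_\ell(\bv).
\]
Hence \eqref{eq:ehat} holds. By Lemma~\ref{lem:bpx} and the Woodbury formula, $\hat\cB\eqsim\hat e^{-1}$ for
\begin{equation}\label{eq:Bhat}
 \hat\cB:=(\cB_\ell^{-1}+L^*L)^{-1}=\cB_\ell-\cB_\ell L^*G^{-1}L\cB_\ell,\qquad G:=I+L\cB_\ell L^* .
\end{equation}

\subsection{A Robust and Conservative Iteration}

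Let $\mathcal N:\bm Y_h\to\Lambda_h$ be the map $\bv\mapsto v_n$. With $\cB$ given by \eqref{eq:Br}, \eqref{eq:B} and \eqref{eq:Bhat}, the preconditioner is
\[
 \cP:=\mathcal N\cB\mathcal N^* .
\]
If $\Lambda_h^\circ\neq\Lambda_h$, we replace $\cP$ by $\cP-(\cP1\otimes\cP1)/\langle1,\cP1\rangle$, where $1$ denotes the functional $\phi\mapsto(\phi,1)$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). For all $\mu,K>0$ and $\beta\ge0$,
\[
 \langle\cP^{-1}\phi,\phi\rangle\eqsim\langle\Sigma_h\phi,\phi\rangle,\qquad\phi\in\Lambda_h^\circ .
\]
The condition number of $\cP\Sigma_h$ is therefore bounded independently of the material parameters and of the sizes, gradings and relative position of the two meshes.
\end{theorem}

\begin{proof}
By \eqref{eq:fict} and Lemma~\ref{lem:split},
\[
 \langle(\mathcal N\cB\mathcal N^*)^{-1}\phi,\phi\rangle=\min_{v_n=\phi}\langle\cB^{-1}\bv,\bv\rangle\eqsim\min_{v_n=\phi}e(\bv).
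\]
The rank-one modification of $\cP$ is the inverse of this form restricted to fluxes of zero mean. Theorem~\ref{thm:norm} finishes the proof.
\end{proof}

\begin{algorithm}[ht]
\caption{}\label{alg}
\begin{enumerate}
\item Build the tiles and the matrix $L$. Assemble and factor $G$.
\item Apply conjugate gradients, preconditioned by $\cP$, to $\Sigma_h\phi=\chi_h$. Each step uses one Stokes solve and one Darcy solve.
\item Recover the velocity and pressure from the last iterate as in \cite{Boon}.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg} reduces the energy error by a factor $\eta$ in $O(\log(2/\eta))$ steps. For every iterate, the two velocities have the same flux through each Darcy cell. If $W_{S,h}$ contains the piecewise constants, mass is also conserved in each element, whenever the iteration is stopped.

\section{Computational Cost}\label{sec:cost}

We count operations in exact arithmetic. The lists of intersecting cells and simplices, which have $O(N)$ entries, are taken as given.

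\subsection{Upper Bounds}

\begin{theorem}\label{thm:cost}
The matrix $G$ has order $N_G\lesssim N$, and $N_G=0$ if $h_S,h_D\le\delta$. For $n=2$, the set-up and each application of $\cP$ cost $O(N)$. For $n=3$, the set-up costs $O(N+N_G^{3/2})$ and each application costs $O(N+N_G\log(2+N_G))$.
\end{theorem}

\begin{proof}
Let $r:=\min(h_S,h_D,\ell)$. This function is slowly varying, and $\int_\Gamma r^{-d}\lesssim N$. Starting from $\cT_0$, subdivide each simplex of level $j$ as long as $2^{-j}>c\inf r$ on it, with $c$ a small constant. By \eqref{eq:count}, this gives a tree of $O(N)$ simplices, which contains the tiles. Each terminal simplex meets boundedly many cells of either mesh. Moreover, all hats in \eqref{eq:Br}, \eqref{eq:p} and \eqref{eq:B} are affine on the terminal simplices.

A combination of these hats is evaluated by passing its affine partial sums down the tree. All moments $(g,\theta_\nu)$ are obtained by passing first moments up the tree. Thus $Q$, $\cR$, $T$, $\cB_\ell$, the sum in \eqref{eq:B}, and their adjoints each cost $O(N)$.

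To compute $L$, we apply such sweeps within $U_\tau$ to the boundedly many basis functions from the proof of Lemma~\ref{lem:rank}. The sets $U_\tau$ have bounded overlap, so computing and applying $L$ both cost $O(N)$.

We next show that $G$ is sparse. The matrix $L$ annihilates tangential fields. Hence only the nodal functions and the $\ell$-fine terms of \eqref{eq:Br} contribute to $L\cB_\ell L^*$. Each of these has connected support of diameter $\lesssim\ell$, on which the values of $\ell$ are comparable. The same holds for the sets $U_\tau$, and any such set meets boundedly many tiles. So $G$ couples two tiles only if they are joined by a chain of touching tiles of bounded length.

Each tile touches boundedly many others. We can therefore group the columns of $G$ into boundedly many classes, each with disjoint patterns. One application of $L\cB_\ell L^*$ per class assembles $G$ in $O(N)$ operations.

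For $n=2$, the tiles form paths and cycles. Thus $G$ can be ordered with bounded bandwidth, and Cholesky factorization has linear cost.

For $n=3$, consider the incidence graph between the tiles and those of their vertices that they contain, including hanging ones. It has bounded degree and is drawn without crossings on the fixed surface $\partial\Omega_S$. Its subgraphs with $M$ vertices therefore have balanced separators of size $O(\sqrt M)$, computable in linear time \cite{GHT}. Given a set of tiles, we separate a neighborhood of bounded radius and thicken the separator by a bounded radius. This gives separators of square-root size for all subgraphs of the graph of $G$. Nested dissection \cite{LRT} then factors $G$ in $O(N_G^{3/2})$ operations with $O(N_G\log(2+N_G))$ nonzeros.
\end{proof}

In two standard situations the matrix $G$ can be avoided. On quasi-uniform meshes of comparable size, the first of these follows from the mortar condition $\|\phi\|\lesssim\|Q\phi\|$ and \eqref{eq:inv}. The second includes the Bernardi-Raugel pair with lowest-order Raviart-Thomas elements.

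\begin{corollary}\label{cor:linear}
Suppose that one of the following holds.
\begin{enumerate}
\item We have $h_D\lesssim h_S$ and $\|h_S^{1/2}\phi\|\lesssim\|Q\phi\|_*$ for all $\phi\in\Lambda_h$.
\item The meshes match on $\Gamma$, $M_h=P_0$, and each $\bb_s$ is supported in $s$.
\end{enumerate}
Then $\hat\cB$ can be chosen such that Theorem~\ref{thm:main} holds and $\cP$ costs $O(N)$ to set up and to apply, also for $n=3$.
\end{corollary}

\begin{proof}
In the first case, let $r:=\delta^2/\ell\lesssim\ell$. If $|x-y|\le\ell(x)$ then $r(x)\eqsim r(y)$, and otherwise $r(x)\lesssim|x-y|$. So $r$ is slowly varying. The last term of $e_r$ is $K^{-1}\|\ell^{1/2}v_n\|^2$. Hence $\hat e:=e_r$ satisfies the lower bound in \eqref{eq:ehat}, by \eqref{eq:scale} and \eqref{eq:pbounds}. The upper bound follows from $\ell/K\lesssim\mu/\ell+h_S/K$, the hypothesis and Lemma~\ref{lem:control}. We take $\hat\cB:=\cB_r$.

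In the second case, let $\hat e(\bv):=e_\ell(\bv)+K^{-1}\|\ell^{1/2}Qv_n\|^2$. It satisfies \eqref{eq:ehat} in the same way, with \eqref{eq:inv} in place of the hypothesis. Summing over the cells with $h_s>\delta$, we set
\[
 Z\bv:=\sum_s(v_n,1)_s\bb_s,\qquad \hat\cB:=(I-Z)\cB_\ell(I-Z)^*+K\sum_sh_s^{d-1}\bb_s\otimes\bb_s .
\]
By \eqref{eq:inv}, we have $\hat e(\sum c_s\bb_s)\lesssim K^{-1}\sum h_s^{1-d}c_s^2$ and $e_\ell(Z\bv)\lesssim e_\ell(\bv)$. The projected flux of $(I-Z)\bv$ vanishes on these cells, and $\ell/K\eqsim\mu/\ell$ elsewhere. So $\hat e((I-Z)\bv)\lesssim e_\ell(\bv)$. The decomposition $\bv=(I-Z)\bv+Z\bv$ is stable because $K^{-1}\sum h_s^{1-d}(v_n,1)_s^2\lesssim\hat e(\bv)$. Now \eqref{eq:fict} gives $\hat\cB\eqsim\hat e^{-1}$.
\end{proof}

\subsection{A Barrier in Three Dimensions}

Let $\Omega_S$ and $\Omega_D$ be cubes that share the face $\Gamma$. Impose no-slip on the lateral Stokes walls and a traction on the top, and let $|\partial_p\Omega_D|>0$. Take $\mu=1$, $\beta=0$ and $M_h=P_0$. Let $\Lambda_h$ consist of the continuous piecewise linear functions that vanish on $\partial\Gamma$. This is the flux space of the MINI element, and of the Bernardi-Raugel element without bubbles on $\Gamma$. Volume meshes are obtained by extruding the interface meshes.

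\begin{theorem}\label{thm:hard}
There is a uniformly shape-regular and quasi-uniform family of pairs of interface meshes, satisfying (A3) and $h_S\eqsim h_D$, with the following property. Let $\gamma\ge1$. Suppose that an algorithm, given such a pair and $K\le1$, sets up and applies in $O(N^\gamma)$ operations a symmetric positive definite $\cP$ for which the condition number of $\cP\Sigma_h$ is uniformly bounded.

Then, given a nonsingular $A\in\mathbb R^{m\times m}$, an upper bound on $\|A^{-1}\|$, a vector $b$ and $\eta\in(0,\frac12)$, one can compute $x$ with $|Ax-b|\le\eta|b|$ in $O(m^{2\gamma}\log(m/\eta))$ operations.
\end{theorem}

\begin{proof}
We scale $A$ so that $|a_{ij}|\le a_0$, where $a_0$ is a small absolute constant. Divide $\Gamma$ into congruent rectangles with $m$ columns and $m+2$ rows, numbering the rows from the top. The middle $m$ rows correspond to the rows of $A$. We describe both meshes on the reference square $[-1,1]^2$.

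\emph{The meshes.} The Stokes mesh contains the four triangles into which the axes cut the diamond $|\xi_1|+|\xi_2|\le1$. In the rectangle of the entry $a=a_{ij}$, we mark the three points
\[
 \big(-\tfrac13,\tfrac13\big),\qquad\big(-\tfrac13,-\tfrac13\big),\qquad\Big(\frac1{3-a},\frac{1-a}{3-a}\Big).
\]
They lie in the interiors of three different triangles of the diamond.

For the Darcy mesh, cut the square along $\xi_1=\frac15$, and cut each of the two parts along its descending diagonal. Both diagonals miss the marked points: the left one passes through $(-\frac13,-\frac19)$ and the right one through $(\frac13,\frac23)$. So the marked points lie in the interiors of three different triangles. In each of these triangles, insert a small inverted copy of it, of fixed relative size and with centroid at the marked point. Triangulate the surrounding ring with six triangles. We call the small copies \emph{equation cells}. Each of them lies inside one triangle of the diamond. In the first and last rows we make no insertions.

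Every other Darcy cell has a vertex at $(\pm1,\pm1)$ or $(\frac15,\pm1)$, and thus contains an open set outside the diamond. For $a=0$, choose a small triangle inside each such open set and split it at its centroid. Complete the Stokes mesh in the four corners of the square, with at least one interior vertex in each corner and no new vertices on their edges. We use this pattern in all rectangles. For $a_0$ small enough, each Darcy cell that is not an equation cell then contains the entire support of a Stokes hat function, which we call its \emph{private hat}.

The patterns fit together across the rectangles and are uniformly shape-regular. Each Stokes cell has a vertex inside its rectangle, so (A3) holds. Moreover, $N\eqsim m^2$.

\emph{The equations.} In rectangle $(i,j)$, denote the values of $\phi$ at the top, bottom, left and right midpoints by $x_{i-1,j}$, $x_{ij}$, $y_{i,j-1}$ and $y_{ij}$, and the value at the center by $w_{ij}$. The boundary condition gives $y_{i0}=y_{im}=0$, while all $x_{ij}$ are free thanks to the extra rows. On an equation cell, $Q\phi$ is the value of $\phi$ at the marked point. Up to the factors $3$, $3$ and $3-a_{ij}$, the three values are
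\[
 x_{i-1,j}+y_{i,j-1}+w_{ij},\qquad x_{ij}+y_{i,j-1}+w_{ij},\qquad (1-a_{ij})x_{i-1,j}+y_{ij}+w_{ij}.
\]
If they all vanish, then
\begin{equation}\label{eq:systolic}
 x_{ij}=x_{i-1,j},\qquad y_{ij}=y_{i,j-1}+a_{ij}x_{i-1,j}.
\end{equation}
Let $g\in M_h$ prescribe the value $-b_i$ for the third expression in rectangle $(i,m)$, and let it vanish on all other cells. Then $Q\phi=g$ implies $Ax=b$ for $x:=(x_{0j})_j$. If the residual is at most $\varrho$ on every cell, then summing \eqref{eq:systolic} gives $|(Ax-b)_i|\lesssim m^2\varrho$.

For arbitrary data $f\in M_h$, the same recursion reduces the conditions on the equation cells to a system with matrix $A$. The remaining conditions can then be met with the private hats. Hence $Q:\Lambda_h\to M_h$ is onto. By \eqref{eq:inv}, there is an absolute constant $C$ such that
\begin{equation}\label{eq:rightinv}
 \min_{Q\phi=f}\|\phi\|_S\lesssim m^C(1+\|A^{-1}\|)\|f\|_* .
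\end{equation}

\emph{The solver.} Using the given bound on $\|A^{-1}\|$, choose $K\le m^{-2C}(1+\|A^{-1}\|)^{-2}$, and let $H:=Q\cP Q^*$. The assumption on $\cP$, Theorem~\ref{thm:norm}, \eqref{eq:fict} and \eqref{eq:rightinv} give a scalar $c_0>0$ with
\[
 \langle H^{-1}f,f\rangle\eqsim c_0\min_{Q\phi=f}\big(\|\phi\|_S^2+K^{-1}\|f\|_*^2\big)\eqsim c_0K^{-1}\|f\|_*^2 .
\]
By \eqref{eq:inv}, \eqref{eq:dual} and \eqref{eq:geomdual}, the form
\[
 \langle\mathcal Df,f\rangle:=\|h_D^{1/2}f\|^2+\sum_{\nu\in\cI\ h_D\text{-coarse}}h_\nu^{1-d}(f,\theta_\nu)^2
\]
is equivalent to $\|f\|_*^2$ on $M_h$. The operator $\mathcal D$ can be applied in $O(N)$ operations, as in the proof of Theorem~\ref{thm:cost}.

Thus $\mathcal DH$ has a bounded condition number. Applying conjugate gradients to $Hq=g$ with preconditioner $\mathcal D$ gives iterates $q_l$. The fluxes $\phi_l:=\cP Q^*q_l$ satisfy $\|g-Q\phi_l\|_*\lesssim\vartheta^l\|g\|_*$ for a fixed $\vartheta<1$. On $M_h$, the norm $\|\cdot\|_*$ and the maximum norm are equivalent up to powers of $m$. Hence $O(\log(m/\eta))$ steps give $|Ax-b|\le\eta|b|$, and each step costs $O(m^{2\gamma})$.
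\end{proof}

Up to the logarithm, the exponent $\gamma=3/2$ of Theorem~\ref{thm:cost} corresponds to Gaussian elimination. Any smaller exponent yields a subcubic dense solver. The value $\gamma=1$ would yield an essentially quadratic one, whose cost does not depend on the conditioning of $A$. We know of no such algorithm.

\section{Conclusion}\label{sec:concl}

The conservative flux iteration of \cite{Boon} can be preconditioned on the interface alone, uniformly in all three material parameters and for unrelated shape-regular meshes. The cost is linear in two dimensions. In three dimensions, the only superlinear step is a sparse solve on the part of the interface where the meshes do not resolve the length $\sqrt{\mu K}$.

Some limitations remain. Theorem~\ref{thm:hard} is a reduction and not an unconditional lower bound. It concerns linear Stokes traces on specially constructed meshes, so faster methods may exist for other elements or for further classes of meshes. Our constants depend on the geometry and the polynomial degrees, and the coefficients are constant. Finally, the results are theoretical. The size of the constants, and the rounding errors in \eqref{eq:Bhat} for very small $K$, remain to be studied numerically.

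\end{document}
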